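# From $\mathrm d\mathcal E$ to Enriquez Kernels: Canonical Integrands and Symbol Letters at Arbitrary Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct canonical integrands for twisted integrals over algebraic curves of any genus, with any number of marked points. They are constant combinations of Enriquez kernels of weight at most two, and at genus one they reduce to the $\mathrm d\mathcal E$-forms of Yang and Zhang. We prove that they form a basis obeying $\varepsilon$-factorized differential equations, and we give the connection matrix and its modular transformation in closed form. The twist may itself solve a $\mathrm d\log$ system, so multivariate integrands of type $\mathrm d\log\wedge\cdots\wedge\mathrm d\log\wedge\mathrm d\mathcal E$ and their higher-genus versions are included. For univariate families we also prove a selection rule, show that the intersection matrix is constant, and express all symbol letters through higher-genus polylogarithms of length one.

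## 1. Introduction and summary

Precise predictions for collider observables rest on multi-loop Feynman integrals. *Integration-by-parts* (IBP) identities [1] reduce a family of such integrals to finitely many *master integrals*, which obey linear differential equations [2]. In a *canonical basis* the dimensional regulator $\varepsilon$ factors out of these equations, and the solution is a series of iterated integrals [3]. For polylogarithmic families such a basis can be written down directly from $\mathrm d\log$ integrands [4]. Already at two loops, however, one meets elliptic curves and curves of higher genus [5].

Several procedures now produce $\varepsilon$-factorized equations on such geometries. They start from a geometrically adapted basis and remove unwanted terms by solving auxiliary differential equations [6, 7]. Their success has been established example by example. Ref. [8] interprets these steps as a normalization of leading singularities, and Ref. [9] proposes that the outcome always represents a flat connection valued in a pro-nilpotent Lie algebra. Beyond genus one, canonical equations were first obtained for genus-two Lauricella functions [10], with further examples in Ref. [11]. The change of basis there contains new functions, defined as integrals of periods, which the intersection matrix fixes only in part.

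At genus one, Yang and Zhang [12], building on Ref. [13], found a direct description. The canonical integrands of a univariate elliptic family are constant combinations of the kernels of pure elliptic polylogarithms, called *$\mathrm d\mathcal E$-forms*, and the letters are Kronecker-Eisenstein forms. The right combination was found by inspection, and $\varepsilon$-factorization is an input to their derivation of the letters. They left three questions open: the extension to higher genus, the extension to integrands such as $\mathrm d\log\wedge\mathrm d\mathcal E$, and a rule that selects the combinations corresponding to Feynman integrals.

In this Letter we answer all three. The key condition is that the monodromy of an integrand be a constant multiple of the logarithmic derivative of the twist. This condition is preserved by differentiation, which proves $\varepsilon$-factorization at every genus and for matrix-valued twists. For scalar twists it is also the selection rule, and it leads to a closed formula for all letters. No auxiliary differential equation has to be solved. Here "canonical" means $\varepsilon$-factorized with unit leading singularities in the sense of Ref. [8]: the integrands have simple poles, constant residues and constant $\mathfrak A$-periods.

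Several ingredients are borrowed. The kernels are those of Enriquez [14, 15]. Differentials that jump by the differential of a superpotential, and their residue pairing, occur in Dubrovin's Frobenius structures on Hurwitz spaces, whose almost-dual version involves twisted periods [16]. Our scalar integrands are a logarithmic analogue of these. Our variational formula is of Rauch type [17], and moduli variations of Enriquez kernels were computed in Ref. [15]. At genus zero, the matrix-valued result is the known convolution of logarithmic systems [18]. Related twisted integrals at genus one and higher have been studied in string theory [19].

## 2. Setup

Let $\Sigma$ be a compact Riemann surface of genus $h$ with $n\ge1$ distinct marked points $p_i$. All data depend holomorphically on kinematic variables $t$ in a small polydisc. We consider
$$
I=\int_{\mathcal C}\varphi\,U,\qquad \mathrm dU=\varepsilon\,\mathrm dL\,U,\qquad L=\sum_k R_k\log f_k. \tag{1}
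$$
Here $\mathrm d$ is the total differential in $x\in\Sigma$ and $t$. The $R_k$ are constant $m\times m$ matrices, and the $f_k$ are meromorphic with zeros and poles only at marked points. The system is integrable, $\mathrm dL\wedge\mathrm dL=0$. The integrand $\varphi$ is a row vector of rational differentials with poles only at marked points, and $\mathcal C$ is a twisted cycle.

We write $\nu$ for the restriction of $\mathrm dL$ to $\Sigma$ and $s_i$ for its residue at $p_i$. IBP identifies $\varphi$ with $\varphi+\nabla H$, where $\nabla H=\mathrm d_xH+\varepsilon H\nu$ and $H$ is rational with poles at marked points. The quotient $\mathcal H$ is the space of master integrands. We take $\varepsilon\neq0$ small enough that no eigenvalue of any $\varepsilon s_i$ is a nonzero integer.

We call the twist *scalar* if $m=1$ and all $s_i\ne0$. The main example is the hyperelliptic maximal cut
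$$
I=\int_{\mathcal C}\frac{R(x)\,\mathrm dx}{\sqrt{\Delta(x)}}\prod_{i=1}^N(x-e_i)^{-\beta_i\varepsilon},\qquad \Delta=\prod_{i=1}^{2h+2}(x-e_i), \tag{2}
$$
with $R$ rational and $\sum_i\beta_i=0$. One $e_i$ is $\infty$, and its factors are omitted. Ref. [12] treats $h=1$. For $m>1$, the twist $U$ is the result of inner $\mathrm d\log$ integrations, and $\Sigma$ is any curve on which their letters and leading singularities are rational.

Choose a symplectic basis of cycles $\mathfrak A_I,\mathfrak B_I$, with normalized holomorphic differentials $\omega_I$ and period matrix $\tau_{IJ}$. Cutting $\Sigma$ along disjoint curves $\mathfrak A_I$ that avoid the marked points gives a planar domain $F$. Its copies tile the *Schottky cover* $\widehat\Sigma$, whose deck group is free on generators $\gamma_I$. The orientation is such that $\partial F=\sum_I(\mathfrak A_I-\gamma_I\mathfrak A_I)$. We put $\alpha_I=\oint_{\mathfrak A_I}\nu$. Both $s_i$ and $\alpha_I$ are independent of $t$.

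The *Enriquez kernels* $g^{I_1\cdots I_r}{}_J(x,y)$ of weight $r$ are one-forms in $x$ and functions of $y$ on $\widehat\Sigma$ [14, 15]. They depend holomorphically on $t$ and have at most simple poles, which lie over $x=y$. Their monodromy in $x$ is a constant combination of kernels of lower weight, and $g_J=\omega_J$. At genus one they are the Kronecker-Eisenstein kernels $g^{(r)}(x-y)\,\mathrm dx$.

Let $b_I$ be non-commuting symbols and $b_w$ their product along a word $w$. We use the series
$$
\mathsf W(x,y)=\sum_w b_w\,\mathrm d_y\,g^{wJ}{}_J(x,y)\qquad(\text{no sum over }J). \tag{3}
$$
In the normalization of Ref. [15], it satisfies
$$
\begin{gathered}
\mathsf W(\gamma x,y)=\rho(\gamma)\mathsf W(x,y),\qquad \rho(\gamma_I)=e^{-2\pi i b_I},\qquad \oint_{\mathfrak A_I}\mathsf W(\cdot,y)=0,\\
\mathsf W(x,y)=\frac{\mathrm dx\,\mathrm dy}{(x-y)^2}+\text{holomorphic}\quad\text{on }F\times F .
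\end{gathered}\tag{4}
$$
These properties determine $\mathsf W$. Its constant term $W_0$ is the Bergman kernel.

For a degree-zero divisor $D=\sum_kd_kP_k$ on $\widehat\Sigma$, define
$$
\mathcal K_D(x)=\sum_w b_w\,\kappa^w_D(x)=\int_D\mathsf W(x,\cdot),\qquad \kappa_D^w(x)=\sum_kd_k\,g^{wJ}{}_J(x,P_k). \tag{5}
$$
Unless stated otherwise, the $P_k$ lie over marked points. For the empty word, $\kappa_D$ is an Abelian differential with at most simple poles, and
$$
\kappa_{\gamma_IP-P}=2\pi i\,\omega_I,\qquad \gamma_J^*\kappa^I_D-\kappa^I_D=-2\pi i\,\delta^I_J\,\kappa_D. \tag{6}
$$
Hence every differential with at most simple poles at marked points is some $\kappa_D$. In particular, $\nu=\kappa_S$ for a divisor $S=\sum_kS_kP_k$ with constant matrix coefficients.

## 3. Canonical integrands and symbol letters

Our integrands are
$$
\phi=\kappa_D+\sum_I c_I\,\kappa^I_S, \tag{7}
$$
where the $c_I$ and the coefficients of $D$ are row vectors. By Eq. (6), these are exactly the forms on $\widehat\Sigma$ with at most simple poles over the marked points that satisfy
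$$
\gamma_I^*\phi-\phi=-2\pi i\,c_I\,\nu . \tag{8}
$$
Let $V$ be the space of such pairs $(\phi,c)$, and let $V_0$ consist of the pairs $(v\nu,0)$ with $v\in\mathbb C^m$. An element of $V$ is specified by the coordinates
$$
c_I,\qquad r_i=\operatorname*{Res}_{p_i\in F}\phi,\qquad a_I=\oint_{\mathfrak A_I}\phi, \tag{9}
$$
subject only to $\sum_ir_i=\sum_Ic_I\alpha_I$. We call an element *constant* if these coordinates do not depend on $t$. This holds whenever the coefficients in Eq. (7) are constant.

To turn $\phi$ into a Feynman integrand, choose primitives $Z^I$ of second-kind differentials, with poles over the marked points and $\gamma_J^*Z^I-Z^I=-2\pi i\,\delta^I_J$. With $Z=\sum_Ic_IZ^I$, the form
$$
[\phi]=\phi-\frac1\varepsilon\nabla Z=\phi-Z\nu-\frac1\varepsilon\,\mathrm d_xZ \tag{10}
$$
is rational on $\Sigma$. Its class in $\mathcal H$ does not depend on the choice of $Z$. We put $M(\phi)=\int_{\mathcal C}[\phi]\,U$.

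**Result 1 ($\varepsilon$-factorization).** *For all $h$, $n$ and $m$, the map $\phi\mapsto[\phi]$ is an isomorphism $V/V_0\to\mathcal H$. Every constant basis of $V/V_0$ satisfies*
$$
\mathrm d\vec M=\varepsilon\,\mathbf A\,\vec M \tag{11}
$$
*with $\mathbf A$ independent of $\varepsilon$. Explicitly, let $\phi$ be constant and $\Phi=\int^x\phi$. Then $\mathrm dM(\phi)=\varepsilon M(\psi)$, where $\psi$ has the coordinates*
$$
\begin{aligned}
\tilde c_I&=\frac1{2\pi i}\,\mathrm d\big[\Phi(\gamma_Ix)-\Phi(x)+2\pi i\,c_IL(x)\big],\\
\tilde r_i&=\mathrm d\big[r_i\,L^{\rm reg}(p_i)-\Phi^{\rm reg}(p_i)\,s_i\big],\\
\tilde a_I&=\mathrm d\Big[\int_{\mathfrak A_I}\phi\,L-\Phi(o)\,\alpha_I\Big].
\end{aligned}\tag{12}
$$

Here "reg" means that the logarithm of a local coordinate centered at $p_i$ is dropped, and $o$ is the starting point of the last integral. All derivations are given in the Appendix. For a scalar twist, a constant basis is
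$$
\omega_I,\qquad \kappa_{p_i-p_n}\quad(i\le n-2),\qquad \kappa^I_S . \tag{13}
$$

As a bivariate example, multiply a scalar twist $U_0$, with divisor $S_0$, by $\prod_k(v-\xi_k)^{\lambda_k\varepsilon}$, where the $\xi_k$ are rational functions on $\Sigma$. The $v$-integrals $U_j$ of this product against $\mathrm d\log(v-\xi_j)$ obey
$$
\mathrm dU_j=\mathrm d\log U_0\;U_j+\varepsilon\sum_{k\ne j}\lambda_k\,\mathrm d\log(\xi_j-\xi_k)\,(U_j-U_k),
$$
with $\sum_j\lambda_jU_j=0$. Mark all singular points of this system, and choose $S_{jk}$ with $\kappa_{S_{jk}}=\mathrm d_x\log(\xi_j-\xi_k)$. By Result 1, the canonical integrands are spanned by $\kappa_D\wedge\mathrm d\log(v-\xi_j)$ and
$$
\kappa^I_{S_0}\wedge\mathrm d\log(v-\xi_j)+\sum_{k\ne j}\lambda_k\,\kappa^I_{S_{jk}}\wedge\mathrm d\log\frac{v-\xi_j}{v-\xi_k}. \tag{14}
$$
The weight-two integrands are therefore specific sums of wedge products, dictated by the inner connection.

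We now specialize to scalar twists, until Result 4.

**Result 2 (selection rule).** *Let $\phi$ be a finite linear combination of Enriquez kernels of arbitrary weights, with poles over the marked points. Then $\phi-\nabla H$ is rational on $\Sigma$ for some meromorphic $H$ on $\widehat\Sigma$, with poles over the marked points, if and only if $\phi$ has the form (7).*

Thus kernels of weight three or more never give a new Feynman integrand. At weight two, only the $h$ combinations $\kappa^I_S$ do.

These combinations can be written explicitly in Abelian differentials. For a generic point $o$, we have the identity
$$
\begin{aligned}
&\kappa_{x-o}(y)\,\nu(x)+\kappa_{y-o}(x)\,\nu(y)+\sum_I\big[\omega_I(y)\kappa^I_S(x)+\omega_I(x)\kappa^I_S(y)\big]\\
&\qquad=\sum_kS_k\,\kappa_{P_k-o}(x)\,\kappa_{P_k-o}(y),
\end{aligned}\tag{15}
$$
which belongs to the Fay identities of Ref. [20]. Taking $Z=-\kappa_{x-o}(y)$ in Eq. (10) gives
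$$
\begin{aligned}
\sum_I\omega_I(y)\,[\kappa^I_S](x)={}&\frac{W_0(x,y)}{\varepsilon}-\nu(y)\,\kappa_{y-o}(x)-\sum_J\kappa^J_S(y)\,\omega_J(x)\\
&+\sum_kS_k\,\kappa_{P_k-o}(y)\,\kappa_{P_k-o}(x).
\end{aligned}\tag{16}
$$
Now expand in $y$ at a marked point, and apply combinations $\ell^I$ of Laurent coefficients with $\ell^I(\omega_J)=\delta^I_J$. This isolates $[\kappa^I_S]$ as a rational differential with poles only at marked points.

The only coefficients that are not Abelian data are the $\ell^I(\kappa^J_S)$, and Eq. (15) fixes their symmetric part. This leaves $h(h-1)/2$ functions. They take the place of the new functions of Refs. [10, 11], but here they are simply expansion coefficients of Enriquez kernels.

For the letters we need a pairing. Summing over the zeros $q$ of $\nu$, define
$$
\begin{aligned}
\eta(\phi,\phi')&=\sum_q\operatorname*{Res}_q\frac{\phi\,\phi'}{\nu}\\
&=\sum_I\big(c_Ia'_I+c'_Ia_I-2\pi i\,\alpha_Ic_Ic'_I\big)-\sum_i\frac{r_ir'_i}{s_i}.
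\end{aligned}\tag{17}
$$
We also need regularized polylogarithms of length one. For $D'=\sum_kd'_kP'_k$, put
$$
\Lambda^w(D',D)=\sum_kd'_k\lim_{x\to P'_k}\Big[\int^x\kappa^w_D-\frac{\operatorname{Res}_{P'_k}\kappa^w_D}{s(P'_k)}\,L(x)\Big], \tag{18}
$$
where $s(P)$ is the residue of $\nu$ at $P$. Different choices of branches change $\Lambda^w$ by constants.

**Result 3 (symbol letters).** *The pairing $\eta$ is constant and non-degenerate on $V/V_0$. The twisted intersection number of $[\phi]$ at $\varepsilon$ with $[\phi']$ at $-\varepsilon$ is $-2\pi i\,\eta(\phi,\phi')/\varepsilon$. The connection matrix is*
$$
\mathbf A=\mathrm d\mathbf G\;\boldsymbol\eta^{-1}, \tag{19}
$$
*where $\boldsymbol\eta$ and $\mathbf G$ are the matrices of $\eta$ and of the symmetric form*
$$
\begin{aligned}
G(\kappa_D,\kappa_{D'})&=\Lambda(D',D),\\
G(\kappa^I_S,\kappa_{D'})&=\Lambda^I(D',S),\\
G(\kappa^I_S,\kappa^J_S)&=-\Lambda^{IJ}(S,S).
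\end{aligned}\tag{20}
$$

By Eq. (6), the first line contains $G(\omega_I,\omega_J)=\tau_{IJ}/(2\pi i)$, the Abel map $G(\omega_I,\kappa_D)=\int_D\omega_I$, and logarithms of prime forms. The second line contains $G(\kappa_S^I,\omega_J)=\Lambda^I(\gamma_JP-P,S)/(2\pi i)$.

The letters have an analogue of the $q$-expansion. In a Schottky uniformization with small multipliers, the Poincaré series for the kernels [21] give
$$
\sum_wb_w\,\mathrm d\Lambda^w(P'-Q',P-Q)=\sum_\gamma\rho(\gamma)\,\mathrm d\log\frac{(P'-\gamma P)(Q'-\gamma Q)}{(P'-\gamma Q)(Q'-\gamma P)}. \tag{21}
$$
A factor that vanishes identically at a point $P$ is replaced by $\exp[-L^{\rm reg}(P)/s(P)]$. Every letter is thus a convergent sum of $\mathrm d\log$ forms with constant coefficients. The letters have at most simple poles at the cusp where all $\mathfrak A_I$ shrink, under the conditions stated in the Appendix, and where marked points collide on a smooth curve.

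Different kinematic regions call for different cycles. The next statement holds for every $m$.

**Result 4 (modular covariance).** *Let $\vec M'$ be a constant basis for new cycles with $\mathfrak A'_I=\sum_J(C_{IJ}\mathfrak B_J+C'_{IJ}\mathfrak A_J)$. Then*
$$
\vec M'=\Big(\mathbf T_0(t)+\frac{\mathbf T_1}{\varepsilon}\Big)\vec M,\qquad \mathbf A'=\mathbf T_0\,\mathbf A\,\mathbf T_0^{-1}. \tag{22}
$$
*The constant matrix $\mathbf T_1$ and the invertible matrix $\mathbf T_0$ represent, respectively, the maps*
$$
\phi'\mapsto\omega=-2\pi i\sum_{I,J}c'_IC_{IJ}\,\omega_J,\qquad \phi'\mapsto\phi'+\Big(\int^x\omega\Big)\nu . \tag{23}
$$

We finally apply these results to Eq. (2), with $\beta_i\neq0$ for $i>2h+2$. Let $\mathfrak A_I$ be the preimages of disjoint arcs joining $e_{2I-1}$ to $e_{2I}$. They may be displaced slightly to avoid marked points, which does not change the kernels. The hyperelliptic involution lifts to a map $\sigma$ of $\widehat\Sigma$ that preserves $F$. Choose $P_i\in\overline F$ over $e_i$, and put $S=-\sum_i\beta_i(P_i+\sigma P_i)$. A canonical basis of all $N-2$ master integrands is
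$$
\omega_I,\qquad \phi_i=\kappa_{P_i-\sigma P_i}\quad(2h+2<i\le N),\qquad \kappa^I_S . \tag{24}
$$
Its nonzero pairings are
$$
\eta(\omega_I,\kappa^J_S)=\delta^J_I,\qquad \eta(\phi_i,\phi_i)=\frac2{\beta_i},\qquad \eta(\kappa^I_S,\kappa^I_S)=2\pi^2(\beta_{2I-1}+\beta_{2I}). \tag{25}
$$
Eqs. (19), (20), (24) and (25) give the canonical system of every such family, including the genus-two Lauricella functions of Ref. [10].

At $h=1$, the integrands of Ref. [12] are $\pi\omega_1$, $\beta_i\phi_i$ and $-\kappa^1_S/\pi$, so Result 1 proves their $\varepsilon$-factorization. A primitive of $g^{(k-1)}\mathrm dz$ has total differential $\pi^{k-2}\omega^{(k)}(z,\tau)$, up to a term independent of $z$, where $\omega^{(k)}$ is their Kronecker-Eisenstein form. This allows three checks:

- Eq. (20) gives $\sum_j\beta_j[\omega^{(3)}(z_i+z_j)+\omega^{(3)}(z_i-z_j)]$ for their letter of modular weight one.
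- The symmetry of $\mathbf G$, with Eq. (25), gives their self-duality relation. The last pairing in Eq. (25) accounts for its factor $\beta_2+\beta_3$, in their labels.
- Eq. (23) gives the term $2ic/(\pi\varepsilon)$ in their modular transformation.

Table 1 summarizes the building blocks.

| Geometry | Integrands | Letters |
|---|---|---|
| Riemann sphere | $\mathrm d\log(x-e_i)$ | $\mathrm d\log(e_i-e_j)$ |
| Elliptic curve [12] | $\mathrm d\mathcal E$-forms | $\omega^{(k)}(z_i\pm z_j,\tau)$ |
| Curve of genus $h$ | $\kappa_D,\ \kappa^I_S$ | $\mathrm d\Lambda,\ \mathrm d\Lambda^I,\ \mathrm d\Lambda^{IJ}$ |

*Table 1. Canonical integrands and letters of univariate families.*

## 4. Conclusion and outlook

The monodromy condition (8) extends the $\mathrm d\log$ and $\mathrm d\mathcal E$ constructions to curves of every genus. It gives a complete basis, a proof of $\varepsilon$-factorization, an explicit connection and its modular transformation, also when further $\mathrm d\log$ integrations are present. For univariate families it is necessary as well as sufficient, and it reduces all letters to the three functions in Eq. (20).

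The results have definite limits. Only one integration may be non-polylogarithmic, so generic K3 and Calabi-Yau families are not covered. Results 2 and 3 are proved for scalar twists. We have not examined every boundary of moduli space or the linear independence of the letters, and we have not matched our normalization to that of Refs. [10, 11]. A natural next step is to let the twist itself contain Enriquez kernels, so that the construction can be iterated.

## Appendix: Details of derivations of integrands and letters

We repeatedly use two elementary facts.

**(a)** A holomorphic differential on $\Sigma$ with zero $\mathfrak A$-periods vanishes. Hence a holomorphic function on $\widehat\Sigma$ with constant additive monodromies is constant.

**(b)** If $H$ is meromorphic and $\nabla H$ has at most a simple pole at $p_i$, then $H$ is holomorphic there. Indeed, a leading term $vz^{-k}$ with $k\ge1$ would produce $v(\varepsilon s_i-k)z^{-k-1}\mathrm dz\ne0$.

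### Properties of the kernels

Applying (a) to the lowest-degree term of a difference shows that Eq. (4) determines $\mathsf W$. Since its double pole has no residue, its $\mathfrak A$-periods vanish for every $y\in\widehat\Sigma$. So $\mathsf W(\cdot,y)$ has a single-valued primitive $X$, with $X(\gamma x)=\rho(\gamma)X(x)+\text{const}$.

Let $*$ be the anti-automorphism with $b_I^*=-b_I$, so that $\rho^*=\rho^{-1}$. For $y,y'\in F$, the values of $X^*\,\mathsf W(\cdot,y')$ on $\mathfrak A_I$ and $\gamma_I\mathfrak A_I$ differ by a constant multiple of $\mathsf W(\cdot,y')$. Its integral over $\partial F$ therefore vanishes. The residues at $y$ and $y'$ give the reflection property
$$
\mathsf W(y,y')=\mathsf W(y',y)^*, \tag{A1}
$$
which extends to all $y,y'$ by continuation. In particular, $\mathsf W(x,\gamma y)=\mathsf W(x,y)\rho(\gamma)^{-1}$, and the $\mathfrak A$-periods in the second variable vanish.

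The residue of $\mathcal K_D$ at $P$ is $\sum d_k\rho(\gamma)$, summed over pairs $(k,\gamma)$ with $\gamma P_k=P$. The $\mathfrak A$-periods of $\mathcal K_{P-Q}$ vanish at $P=Q$ and are locally constant in $P$. They jump by $\pm2\pi i$ times such a residue when a pole crosses the contour. Thus all residues and $\mathfrak A$-periods of $\mathcal K_D$ are independent of $t$.

### Derivation of Result 1

*Basis.* The constraint on the coordinates (9) is the residue theorem on $F$. By (a), the coordinates determine the element of $V$. All allowed values occur: subtracting $\sum_Ic_I\kappa^I_S$ reduces the problem to prescribing residues of zero sum and $\mathfrak A$-periods of an Abelian differential. Hence $\dim V=m(2h+n-1)$.

Suppose $[\phi]=\nabla H_0$ with $H_0$ rational. Then $\phi=\nabla H$ for $H=H_0+Z/\varepsilon$. This $H$ is holomorphic by (b), and constant by (a). So $c=0$ and $\phi=\varepsilon H\nu\in V_0$. Conversely, $v\nu=\nabla(v/\varepsilon)$. The map $V/V_0\to\mathcal H$ is therefore injective.

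By the same argument, the rational solutions of $\nabla H=0$ are the constants $v$ with $v\nu=0$. Let them form a space of dimension $m_0$, so that $\dim V_0=m-m_0$. For a regular singular connection, algebraic de Rham cohomology equals the cohomology of the local system [22]. Its Euler characteristic is thus $m(2-2h-n)$, which gives
$$
\dim\mathcal H=m(2h+n-2)+m_0=\dim V/V_0 .
$$

*Differential equation.* Let $\phi$ be constant, and choose $\Phi$ and the $Z^I$ holomorphic in $t$. Loops in the punctured cover are generated in homology by small circles and translates of the $\mathfrak A_I$. By Eq. (8), the periods of $\phi$ on all of these are constant. So the total differential $\mathrm d\Phi$ is single-valued on $\widehat\Sigma$.

For one kinematic variable $t$, define
$$
\psi=\phi\,\partial_tL-\partial_t\Phi\;\nu, \tag{A2}
$$
with derivatives taken at fixed local coordinate. This is the restriction of $-\iota_{\partial_t}(\mathrm d\Phi\wedge\mathrm dL)$ to the fiber, so it does not depend on that coordinate. In a coordinate centered at a marked point, $\partial_tL$ and $\partial_t\Phi$ are holomorphic because the residues are constant. Hence $\psi$ has at most simple poles, with the residues $\tilde r_i$ of Eq. (12).

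By Eq. (8), the function $\theta_I=\Phi(\gamma_Ix)-\Phi(x)+2\pi i\,c_IL(x)$ is independent of $x$. Therefore
$$
\gamma_I^*\psi-\psi=-2\pi i\,c_I\,[\nu,\partial_tL]-\partial_t\theta_I\,\nu .
$$
The commutator vanishes because $\mathrm dL\wedge\mathrm dL=0$. So $\psi\in V$, with $\tilde c_I=\partial_t\theta_I/(2\pi i)$.

For the last coordinate, use $\mathrm d(\mathrm d\Phi\,L)=-\mathrm d\Phi\wedge\mathrm dL$ and the fact that $L$ increases by $\alpha_I$ along $\mathfrak A_I$. Differentiating the integral then gives
$$
\partial_t\int_{\mathfrak A_I}\phi L=\oint_{\mathfrak A_I}\psi+\frac{\mathrm d\Phi(o)}{\mathrm dt}\,\alpha_I ,
$$
which is the formula for $\tilde a_I$.

It remains to differentiate $M(\phi)$. Put $\tilde Z=\sum_I\tilde c_IZ^I$ and
$$
\Xi=\mathrm d\Phi-Z\,\mathrm dL-\frac1\varepsilon\,\mathrm dZ+\tilde Z\,\mathrm dt .
$$
Under $\gamma_I$, the first three terms together change by $\mathrm d\theta_I$, and the last changes by $-\mathrm d\theta_I$. So $\Xi$ is single-valued on the family of curves, and it restricts to $[\phi]$ on each fiber. Moreover,
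$$
\mathrm d(\Xi U)=-\varepsilon\,\mathrm d\Phi\wedge\mathrm dL\,U+\mathrm d(\tilde ZU)\wedge\mathrm dt .
$$
Since $\mathcal C$ is closed, Cartan's formula gives
$$
\partial_tM(\phi)=\int_{\mathcal C}\iota_{\partial_t}\mathrm d(\Xi U)=\int_{\mathcal C}\big(\varepsilon\psi-\nabla\tilde Z\big)U=\varepsilon M(\psi).
$$
The coordinates of $\psi$ do not involve $\varepsilon$. Expanding $\psi$ in the constant basis proves Eq. (11).

### Derivation of Result 2 and Eq. (15)

Sufficiency is Eq. (10). For necessity, say that a form has depth at most $k$ if every product of $k$ operators $\gamma^*-1$ annihilates it. Finite combinations of Enriquez kernels have finite depth.

We claim that a form $\chi=\nabla H$ of finite depth, with at most simple poles over the marked points, is a constant multiple of $\nu$. We use induction on the depth, the case $\chi=0$ being trivial.

By (b), $H$ is holomorphic. By induction, $(\gamma^*-1)\chi=v_\gamma\nu$ with $v_\gamma$ constant. So $(\gamma^*-1)H-v_\gamma/\varepsilon$ is annihilated by $\nabla$, and is a multiple of $U^{-1}$. It is also single-valued near $p_i$, whereas $U^{-1}$ is not, so it vanishes. By (a), $H$ is constant, which proves the claim.

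If $\phi-\nabla H$ is rational on $\Sigma$, then $(\gamma_I^*-1)\phi=\nabla(\gamma_I^*-1)H$. The claim now gives Eq. (8).

For Eq. (15), allow $S$ to be any degree-zero divisor and set $\nu=\kappa_S$. Both sides are analytic in the $P_k$, so we may take $o$ and the $P_k$ to be distinct points of $F$. The difference of the two sides is symmetric in $x$ and $y$, and it is invariant under $\gamma_I$ by Eq. (6).

Its poles at $x=y$ cancel. Both sides have residue $-\nu(y)$ at $x=o$ and residue $S_k\kappa_{P_k-o}(y)$ at $x=P_k$. The difference is therefore a combination of the $\omega_I(x)\omega_J(y)$.

Integrate $x$ over $\mathfrak A_I$ and $y$ over a parallel copy of $\mathfrak A_J$ just inside $F$. In the first term, the $y$-integral is a constant, and $\oint_{\mathfrak A_I}\nu=0$. Every other term has a factor with zero $\mathfrak A$-period. Hence the difference vanishes.

### Derivation of Result 3

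*Pairing.* Choose the cuts to avoid the zeros of $\nu$. The residue of $\phi\phi'/\nu$ at a zero does not depend on its lift, by Eq. (8). Across the $I$-th cut this form changes by
$$
-2\pi i\,(c_I\phi'+c'_I\phi)+(2\pi i)^2c_Ic'_I\,\nu .
$$
The residue theorem on $F$ then gives the second line of Eq. (17). That expression is non-degenerate on the unconstrained coordinate space $\mathbb C^{2h+n}$. In this space $\nu$ is a nonzero null vector and $V=\nu^\perp$. So $\eta$ is non-degenerate on $V/V_0$.

*Intersection numbers.* We use compactly supported representatives [23]. Let $\nabla'=\mathrm d_x-\varepsilon\nu$. Choose smooth functions $\chi,\chi'$ on $F$ as follows:

- Near $\mathfrak A_I$, both vanish.
- Near $\gamma_I\mathfrak A_I$, they equal $-2\pi ic_I/\varepsilon$ and $2\pi ic'_I/\varepsilon$, respectively.
- Near $p_i$, they are the holomorphic solutions of $\nabla\chi=\phi$ and $\nabla'\chi'=\phi'$. In particular, $\chi'(p_i)=-r'_i/(\varepsilon s_i)$.

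Then $\phi_c=\phi-\nabla\chi$ and $\phi'_c=\phi'-\nabla'\chi'$ are smooth on $\Sigma$, vanish near the $p_i$, and represent the two classes. On $F$ minus the marked points,
$$
\phi_c\wedge\phi'_c=\mathrm d_x(\chi'\phi-\chi\phi'_c).
$$
In Stokes' theorem, $\mathfrak A_I$ contributes zero. The boundary $-\gamma_I\mathfrak A_I$ contributes $-(2\pi i/\varepsilon)\big[c'_I(a_I-2\pi ic_I\alpha_I)+c_Ia'_I\big]$. A small circle around $p_i$ contributes $2\pi i\,r_ir'_i/(\varepsilon s_i)$. The sum is $\int_\Sigma\phi_c\wedge\phi'_c=-2\pi i\,\eta(\phi,\phi')/\varepsilon$.

*Letters.* The second term of Eq. (A2) contributes no residue at the zeros of $\nu$, so
$$
\eta(\psi,\phi')=\sum_q\operatorname*{Res}_q\,\partial_tL\,\frac{\phi\,\phi'}{\nu}. \tag{A3}
$$
These are the entries of the $\mathrm dt$ component of $\mathbf A\boldsymbol\eta$. We must show that they equal $\partial_tG$.

Let $X$ now be a primitive of $\mathcal K_D$, and define
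$$
H=\partial_tX-\frac{\mathcal K_D}{\nu}\,\partial_tL .
$$
This function is independent of the local coordinate. It is single-valued on $\widehat\Sigma$ because the periods of $\mathcal K_D$ are constant, and it obeys $H(\gamma x)=\rho(\gamma)H(x)+\text{const}$. Its only poles lie at the zeros of $\nu$. Evaluating it over the marked points in centered coordinates gives
$$
\sum_kd'_kH(P'_k)=\sum_wb_w\,\partial_t\Lambda^w(D',D).
$$

Apply the residue theorem in $x$ to $\mathsf W(y,x)H(x)$ on $F$. The boundary term vanishes by the consequences of Eq. (A1), and the residue at $x=y$ is $\mathrm d_yH(y)$. Hence
$$
\mathrm d_yH(y)=\sum_q\operatorname*{Res}_{x=q}\,\mathsf W(y,x)\,\frac{\mathcal K_D(x)}{\nu(x)}\,\partial_tL .
$$
Integrating $y$ along a chain with boundary $D'$ and using Eq. (A1), we obtain
$$
\sum_wb_w\,\partial_t\Lambda^w(D',D)=\sum_q\operatorname*{Res}_q\,\partial_tL\,\frac{\mathcal K_{D'}^*\,\mathcal K_D}{\nu}. \tag{A4}
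$$

Any term containing the factor $\kappa_S=\nu$ has no residue. We now read off three coefficients of $\mathcal K^*_{D'}\mathcal K_D$:

- The constant term is $\kappa_{D'}\kappa_D$.
- For $D=S$, the coefficient of $b_I$ reduces to $\kappa_{D'}\kappa^I_S$.
- For $D=D'=S$, the coefficient of $b_Ib_J$ reduces to $-\kappa^I_S\kappa^J_S$.

Comparison with Eq. (A3) proves Eqs. (19) and (20).

*Singularities.* Let the Schottky multipliers $k_I$ be small, with distinct fixed points, and put $k=\max_I|k_I|$. Consider
$$
\sum_\gamma\rho(\gamma)\,\frac{\mathrm dx\;\mathrm d(\gamma y)}{(x-\gamma y)^2}.
$$
The number of reduced words of length $\ell$ is $O((2h)^\ell)$. Each coefficient of $\rho(\gamma)$ grows polynomially in $\ell$, and $\gamma'(y)=O((Ck)^{\ell-1})$. So the series converges. It satisfies Eq. (4), and thus equals $\mathsf W$. Integrating twice gives Eq. (21).

Consider a one-parameter degeneration $t\to0$ in which the Schottky data, the lifted marked points and the $f_k$ are meromorphic in $t$. Assume that $k\to0$ and that the fixed points stay distinct. Assume also that each marked point has a lift at distance at least $\text{const}\cdot|k_I|^{1/2}$ from the fixed points of every $\gamma_I$, as in the usual fundamental domain.

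Then $P'$ and $Q'$ stay at least a fixed power of $|t|$ away from the limit set. The points $\gamma P$ and $\gamma Q$ lie within $O((Ck)^{\ell-\ell_0})$ of that set and of each other, for some fixed $\ell_0$. For long words, the logarithms in Eq. (21) therefore sum to a bounded holomorphic function of $t$. The finitely many remaining terms are $\mathrm d\log$ forms of meromorphic functions, so they have at most simple poles.

When marked points collide on a smooth curve, the simple poles of $\mathcal K_D$ contribute constant multiples of logarithms of coordinate differences to Eq. (18). The rest is holomorphic, apart from the terms $L^{\rm reg}$, which are again constant combinations of logarithms.

### Derivation of Result 4 and the hyperelliptic basis

Lift $\phi'$ to the universal cover. Its monodromy along a cycle $\delta$ is $\mu(\delta)\nu$, where $\mu(\mathfrak A'_I)=0$ and $\mu(\mathfrak B'_I)=-2\pi ic'_I$. Inverting the symplectic matrix gives $\mu(\mathfrak A_J)=2\pi i\sum_Ic'_IC_{IJ}$.

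The form $\omega$ of Eq. (23) cancels these periods. So $\phi=\phi'+(\int^x\omega)\nu$ belongs to $V$, and it is defined modulo $V_0$. The same construction with the two sets of cycles exchanged inverts this map.

Choosing $Z=Z'+\int^x\omega$ in Eq. (10) gives $[\phi']=[\phi]+\omega/\varepsilon$, which is the first part of Eq. (22). With $\mathbf T=\mathbf T_0+\mathbf T_1/\varepsilon$, Result 1 for both bases implies $\mathrm d\mathbf T+\varepsilon\mathbf T\mathbf A=\varepsilon\mathbf A'\mathbf T$. The terms of order $\varepsilon$ give the second part.

In the hyperelliptic case, $\sigma$ exchanges the two sides of each cut, so $\sigma\gamma_I\sigma=\gamma_I^{-1}$. Uniqueness of $\mathsf W$ gives $\sigma^*\kappa^w_D=(-1)^{|w|}\kappa^w_{\sigma D}$. Thus $\kappa_S$ and $\nu$ are both even and have equal residues. They coincide because all holomorphic differentials are odd. It also follows that $\kappa^I_S$ is odd.

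The integrands of Eq. (2) are the odd rational differentials, and the forms (24) are a basis of the odd part of $V/V_0$. This part is preserved by Eq. (A2). A branch point with $\beta_i=0$ may be left unmarked: an odd form times $U$ has no residue there, so its poles can be removed by IBP.

To compute the pairings, note that Eq. (17) gives all of them directly except $\eta(\kappa^I_S,\kappa^J_S)$. For that one, apply Eqs. (19) and (20) to the variation $L\to L+t$ at fixed curve, for which $\mathbf A=\mathbf 1\,\mathrm dt$. Only the subtraction in Eq. (18) depends on $t$, so
$$
\eta(\kappa^I_S,\kappa^J_S)=\sum_k\frac{S_k}{s(P_k)}\operatorname*{Res}_{P_k}\kappa^{IJ}_S .
$$
Only branch points on the cuts contribute. A branch point $e_i$ on $\mathfrak A_K$ appears in $S$ at two points, $P$ and $\gamma_KP$. Each has $S_k/s(P_k)=1/2$ and residue $2\pi^2\beta_i\,\delta^I_K\delta^J_K$. Summing over them gives Eq. (25).
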